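# A short proof of the spectral sequence for partial smash products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvares, Alves and Redondo constructed a spectral sequence that computes the Hochschild cohomology of a partial smash product $\Lambda=A\times_\alpha G$ from that of $A$ and the partial cohomology of $G$. We give a short, self-contained proof. It rests on one observation: the $A$-invariants of the bimodule $\operatorname{Hom}_K(\Lambda,M)$ form a coinduced module over the partial group algebra. The comparison map is bijective because, in coordinates, it is an involution.

## 1. Introduction

### The theorem

Let $K$ be a field and $G$ a group. Algebras are associative and unital. A *partial representation* of $G$ in an algebra is a map $g\mapsto v_g$ with

$$v_1=1,\qquad v_gv_hv_{h^{-1}}=v_{gh}v_{h^{-1}},\qquad v_{g^{-1}}v_gv_h=v_{g^{-1}}v_{gh}. \tag{1}$$

The *partial group algebra* $R=K_{\rm par}G$ is generated by symbols $[g]$ subject to these relations. Let $B\subseteq R$ be the subalgebra generated by the elements $e_g=[g][g^{-1}]$. It is a left $R$-module by $[g]\cdot b=[g]b[g^{-1}]$ (see §2). The *partial cohomology* of $G$ with coefficients in an $R$-module $X$ is

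$$H^p_{\rm par}(G,X)=\operatorname{Ext}^p_R(B,X).$$

A *unital partial action* $\alpha$ of $G$ on an algebra $A$ consists of central idempotents $u_g\in A$ and algebra isomorphisms $\alpha_g\colon Au_{g^{-1}}\to Au_g$ such that

- $u_1=1$ and $\alpha_1=\mathrm{id}$;
- $\alpha_g(u_{g^{-1}}u_h)=u_gu_{gh}$;
- $\alpha_g\alpha_h=\alpha_{gh}$ on $Au_{h^{-1}}u_{(gh)^{-1}}$.

This is the standing hypothesis of [1]. The *partial smash product* is

$$\Lambda=A\times_\alpha G=\bigoplus_{g\in G}Au_g\#g,\qquad (a\#g)(b\#h)=a\,\alpha_g(u_{g^{-1}}b)\#gh .$$

We identify $A$ with $A\#1$. We write $H^*(A,M)$ for Hochschild cohomology and
$$M^A=H^0(A,M)=\{m\in M: am=ma\text{ for all }a\in A\}.$$

**Theorem** ([1, Theorem 4.1]). *For every $\Lambda$-bimodule $M$ there is a first quadrant cohomological spectral sequence, natural in $M$,*

$$E_2^{p,q}=H^p_{\rm par}\bigl(G,H^q(A,M)\bigr)\ \Longrightarrow\ H^{p+q}(\Lambda,M).$$

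In [1] the letters $p,q$ are interchanged and the sequence is called "third quadrant". These are differences of convention. We obtain the same Grothendieck spectral sequence, with the same $R$-module structure on $H^q(A,M)$.

### Previous work

The proof in [1] applies Grothendieck's theorem to the functors $M\mapsto M^A$ and $\operatorname{Hom}_R(B,-)$. The difficulty is to show that $I^A$ is acyclic for partial cohomology when $I$ is an injective bimodule. This is done in three steps.

1. For every $R$-module $X$, a $\Lambda$-bimodule structure is constructed on $X\otimes_B\Lambda$.
2. An adjunction $\operatorname{Hom}_R(X,M^A)\cong\operatorname{Hom}_{\Lambda^e}(X\otimes_B\Lambda,M)$ is verified by direct computation.
3. Every $B$-module is shown to be flat, using Solomon's theorem on algebras of finite semilattices.

One must also identify the derived functors of $M\mapsto M^A$ on $\Lambda$-bimodules with $H^q(A,-)$. This is left implicit in [1]. Dokuchaev and Jerez [4, 5] supply it by a further step.

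4. The algebra $\Lambda^e$ is shown to be projective over $A^e$.

Dokuchaev and Jerez extend the theorem to twisted partial actions [4] and to partial actions of cocommutative Hopf algebras [5]. They follow the plan of [1], and the analogue of step 2 is the main technical tool of [5]. There are further extensions to inverse monoid actions, by Dokuchaev, Khrypchenko and Simón [6], and to epsilon-strongly graded algebras, by Jerez [9]. Our step-by-step comparison is with [1, 4, 5]; we cite [6, 9] for their statements.

### What is new

The contribution of this paper is the proof. It uses none of steps 1–4. They are replaced by Lemma 2 below, whose main point is an isomorphism of $R$-modules

$$\operatorname{Hom}_K(\Lambda,M)^A\ \cong\ \operatorname{Hom}_B(R,M).$$

Both sides are $\prod_g u_gM$ as vector spaces, and in these coordinates the natural map between them is its own inverse. No tensor product over $B$ occurs, and we need nothing about the ideals of $B$ or the flatness of its modules.

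The proof occupies §§2–3 and quotes no result about partial actions. Section 4, which is not needed for the Theorem, shows that the same argument covers arbitrary commutative ground rings and the epsilon-strongly graded algebras of [9].

Several ingredients are known. The identities in §2 are standard [3, 7], and Lemma 1 is in [1], where it is deduced from step 2; we prove both directly. The bimodule $\operatorname{Hom}_K(\Lambda,M)$ is Hochschild's dimension-shifting module [8], and Lemma 2(a) is classical [2, Chapter IX].

The idea of testing acyclicity on a coinduced bimodule appears in the theory of Hopf–Galois extensions (Ştefan [12]) and weak Hopf–Galois extensions (Lu and Wang [10]). There one uses $\operatorname{Hom}_K(\Lambda^e,M)$ and the Galois map on $\Lambda\otimes_A\Lambda$. We use neither, and $A\subseteq\Lambda$ is a $KG$-Galois extension only when all $u_g=1$.

## 2. Preliminaries

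### The algebras $\Lambda$ and $R$ have the same shape

In $\Lambda$ put $v_g=u_g\#g$. The multiplication rule gives

$$v_1=1,\qquad v_gv_h=u_gv_{gh},\qquad v_gu_h=u_{gh}v_g. \tag{2}$$

Hence $v_gv_{g^{-1}}=u_g$ and $u_gv_g=v_g=v_gu_{g^{-1}}$. The relations (1) follow: both sides of the second equal $u_{gh}v_g$, and both sides of the third equal $u_{g^{-1}}v_h$. So there is an algebra map $\rho\colon R\to\Lambda$ with $\rho([g])=v_g$ and $\rho(e_g)=u_g$. Clearly $\Lambda=\bigoplus_gAv_g$ and $v_gAv_{g^{-1}}\subseteq A$.

In $R$, the relations (1) give $e_g[g]=[g]=[g]e_{g^{-1}}$, so $e_g^2=e_g$. They then give, in turn,

$$[g][h]=e_g[g][h]=e_g[gh],\qquad [g]e_h=[gh][h^{-1}]=e_{gh}[g],$$
$$e_ge_h=[g]e_{g^{-1}h}[g^{-1}]=e_he_g .$$

Thus $B$ is commutative, $[g]B[g^{-1}]\subseteq B$, and $R=\sum_gB[g]$. The sum is direct, because the defining relations of $R$ are homogeneous when $[g]$ is given degree $g$.

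Right multiplication by $v_g$ is an isomorphism of left $A$-modules $Au_g\to Av_g$, inverted by right multiplication by $v_{g^{-1}}$. Likewise $Be_g\cong B[g]$. Therefore **$\Lambda$ is a projective left $A$-module and $R$ is a projective left $B$-module.** Moreover, let $N$ be a left $A$-module, viewed as a $B$-module through $\rho$. Then we have bijections

$$\operatorname{Hom}_A(\Lambda,N)\ \xrightarrow{\ \sim\ }\ \prod_{g\in G}u_gN\ \xleftarrow{\ \sim\ }\ \operatorname{Hom}_B(R,N), \tag{3}$$

given by evaluation at the elements $v_g$ and at the elements $[g]$, respectively.

### Conjugation

Every $\Lambda$-bimodule $M$ is a left $R$-module by

$$[g]\cdot m=v_g\,m\,v_{g^{-1}}.$$

Indeed, these operators satisfy (1), because reversing products and inverting indices interchanges the last two relations in (1).

The subspace $M^A$ is an $R$-submodule. To see this, take $a\in A$ and put $a'=v_{g^{-1}}av_g\in A$. Since $u_g$ is central in $A$, we have $av_g=v_ga'$ and $a'v_{g^{-1}}=v_{g^{-1}}a$. So for $m\in M^A$,

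$$a\,v_gmv_{g^{-1}}=v_ga'mv_{g^{-1}}=v_gma'v_{g^{-1}}=v_gmv_{g^{-1}}\,a .$$

Under $\operatorname{Hom}_{A^e}(A,M)=M^A$, this is the action used in [1]. Note that

$$e_g\cdot m=u_gmu_g=u_gm=mu_g\qquad(m\in M^A). \tag{4}$$

In the same way $R$ acts on itself by conjugation, and $B$ is a submodule. Here $e_g\cdot b=e_gb$, so the subalgebra $B$ acts on the module $B$ by ordinary multiplication.

**Lemma 1.** *Evaluation at $1$ is a natural isomorphism $\operatorname{Hom}_R(B,M^A)\cong M^\Lambda$.*

*Proof.* The $B$-linear maps $B\to M^A$ are the maps $b\mapsto b\cdot m$ with $m\in M^A$. Such a map is $R$-linear if and only if
$$([g]b[g^{-1}])\cdot m=([g]b)\cdot m\qquad\text{for all } g\in G,\ b\in B.$$
This holds if and only if $e_g\cdot m=[g]\cdot m$ for all $g$. For necessity take $b=1$. For sufficiency use $[g^{-1}]\cdot m=e_{g^{-1}}\cdot m$ and $[g]be_{g^{-1}}=[g]b$.

By (4), the last condition reads $mu_g=v_gmv_{g^{-1}}$. Multiplying on the right by $v_g$ gives $mv_g=v_gm$, and multiplying that by $v_{g^{-1}}$ recovers it. Since $A$ and the $v_g$ generate $\Lambda$, the condition says exactly that $m\in M^\Lambda$. ∎

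## 3. Proof of the Theorem

For a $\Lambda$-bimodule $M$, define a $\Lambda$-bimodule

$$J(M)=\operatorname{Hom}_K(\Lambda,M),\qquad (xfy)(z)=x\,f(yz)\quad(x,y,z\in\Lambda).$$

The map $m\mapsto(z\mapsto mz)$ embeds $M$ in $J(M)$ as a sub-bimodule. By definition, $J(M)^A=\operatorname{Hom}_A(\Lambda,M)$.

**Lemma 2.** *For all $n>0$:*

*(a) $H^n(A,J(M))=0$;*

*(b) $H^n_{\rm par}(G,J(M)^A)=0$.*

*Proof.* (a) Let $Q_\bullet\to A$ be the bar resolution, $Q_n=A^{\otimes(n+2)}$. Then $H^*(A,J(M))$ is the cohomology of

$$\operatorname{Hom}_{A^e}\bigl(Q_\bullet,\operatorname{Hom}_K(\Lambda,M)\bigr)=\operatorname{Hom}_A(Q_\bullet\otimes_A\Lambda,\,M).$$

For a left $A$-module $L$, consider the augmented complex of left $A$-modules $Q_\bullet\otimes_AL\to L$. For $L=A$ it is contractible, by $x\mapsto(-1)^{n+1}x\otimes1$ in degree $n$. Passing to direct sums and summands, it is contractible for every projective $L$. Now take $L=\Lambda$.

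(b) Let $B$ act on $M$ by left multiplication through $\rho$. Give $\operatorname{Hom}_B(R,M)$ the coinduced $R$-module structure $(r\psi)(s)=\psi(sr)$. Define

$$\Phi\colon J(M)^A\longrightarrow\operatorname{Hom}_B(R,M),\qquad \Phi(f)(r)=(r\cdot f)(1).$$

Each $\Phi(f)$ is $B$-linear by (4), applied to $r\cdot f\in J(M)^A$. The map $\Phi$ is $R$-linear by construction. Furthermore,

$$\Phi(f)([g])=(v_gfv_{g^{-1}})(1)=v_g\,f(v_{g^{-1}}).$$

So in the coordinates (3), $\Phi$ is the map

$$\prod_gu_gM\longrightarrow\prod_gu_gM,\qquad (m_g)_g\longmapsto(v_g\,m_{g^{-1}})_g .$$

This map is its own inverse, since $v_gv_{g^{-1}}m_g=u_gm_g=m_g$. Hence $\Phi$ is an isomorphism.

We finish with the usual argument for Shapiro's lemma. Let $P_\bullet\to B$ be a projective resolution over $R$. Since $R$ is projective over $B$, it is also a projective resolution of the free $B$-module $B$. By $\Phi$ we have $\operatorname{Hom}_R(P_\bullet,J(M)^A)\cong\operatorname{Hom}_B(P_\bullet,M)$. Therefore

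$$H^n_{\rm par}(G,J(M)^A)\cong\operatorname{Ext}^n_B(B,M)=0\qquad(n>0).\qquad∎$$

Recall Grothendieck's theorem [13, Theorem 5.8.3]. Let $F_1,F_2$ be composable left exact functors between module categories, and suppose that $F_1$ sends injectives to $F_2$-acyclic modules. Then there is a natural first quadrant spectral sequence
$$\mathbf R^pF_2\bigl(\mathbf R^qF_1(M)\bigr)\Longrightarrow\mathbf R^{p+q}(F_2F_1)(M).$$

*Proof of the Theorem.* Take $F_1=(-)^A$, from $\Lambda$-bimodules to $R$-modules, and $F_2=\operatorname{Hom}_R(B,-)$. By Lemma 1, $F_2F_1\cong(-)^\Lambda$, whose derived functors are $H^*(\Lambda,-)$.

An injective $\Lambda$-bimodule $I$ is a direct summand of $J(I)$. By Lemma 2(b), $F_1(I)$ is therefore $F_2$-acyclic. By Lemma 2(a), $I$ is acyclic for $H^*(A,-)$. So an injective resolution of the $\Lambda$-bimodule $M$ also computes $H^*(A,M)$; that is, $\mathbf R^qF_1(M)=H^q(A,M)$. Grothendieck's theorem gives the result. ∎

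## 4. Two extensions by the same argument

### 4.1. Any commutative ground ring

*The Theorem holds over any commutative ring $K$, with no flatness assumption, if $H^*$ denotes the cohomology of the Hochschild cochain complex.*

The proof uses neither injectives nor Grothendieck's theorem.

*Proof.* Lemmas 1 and 2 did not use that $K$ is a field. The proof of Lemma 2(a), with $\Lambda$ in place of $A$, also gives $H^n(\Lambda,J(M))=0$ for $n>0$.

Embed $M$ in $J^0=J(M)$, embed the cokernel in $J^1=J(J^0/M)$, and so on. Each embedding is split over $K$ by $f\mapsto f(1)$, so it gives long exact sequences in Hochschild cohomology. By dimension shifting, $(J^\bullet)^\Lambda$ computes $H^*(\Lambda,M)$, and the complex of $R$-modules $(J^\bullet)^A$ computes $H^*(A,M)$.

Consider the double complex $\operatorname{Hom}_R(P_p,(J^q)^A)$. By Lemmas 1 and 2(b), its cohomology in the $p$-direction is $(J^\bullet)^\Lambda$, concentrated at $p=0$. Its total cohomology is therefore $H^*(\Lambda,M)$. Taking cohomology in the $q$-direction first gives $E_2^{p,q}=\operatorname{Ext}_R^p(B,H^q(A,M))$. ∎

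### 4.2. Epsilon-strongly graded algebras

A graded algebra $\Lambda=\bigoplus_g\Lambda_g$ is *epsilon-strongly graded* [11] if there are elements $u_g\in\Lambda_g\Lambda_{g^{-1}}$ with $u_gx=x=xu_{g^{-1}}$ for all $x\in\Lambda_g$. Strongly graded algebras and unital twisted partial crossed products are examples. The spectral sequence in this setting is due to Jerez [9].

*The Theorem and §4.1 hold for every epsilon-strongly graded algebra $\Lambda$, with $A=\Lambda_1$.*

*Proof.* It suffices to define the action of $R$ on $M^A$ and to check Lemmas 1 and 2.

For $x\in\Lambda_g$, both $xu_h$ and $u_{gh}x$ lie in $\Lambda_{gh}\Lambda_{h^{-1}}$. On this set $u_{gh}$ is a left identity and $u_h$ a right identity. Hence

$$xu_h=u_{gh}xu_h=u_{gh}x. \tag{5}$$

In particular the idempotents $u_h$ are central in $A$. Also $u_1=1$.

*The action.* Write $u_g=\sum_ix_iy_i$ with $x_i\in\Lambda_g$ and $y_i\in\Lambda_{g^{-1}}$. For $m\in M^A$ put $T_gm=\sum_ix_imy_i$, as in the classical Miyashita action for strongly graded rings. Since $m$ commutes with $y_ix\in A$ for $x\in\Lambda_g$, we have

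$$(T_gm)\,x=xm\qquad(x\in\Lambda_g). \tag{6}$$

An element $n\in Mu_g$ equals $\sum_i(nx_i)y_i$, so it is determined by the products $nx$ with $x\in\Lambda_g$. Thus (6) characterizes $T_gm$ in $Mu_g$, and $T_1=\mathrm{id}$. It also shows that $T_gm\in M^A$, since $a(T_gm)x=axm=(T_gm)ax$ for $a\in A$.

Writing $u_h=\sum_jx'_jy'_j$ in the same way, we get from (6) and (5)

$$T_gT_hm=\sum_{i,j}x_ix'_j\,m\,y'_jy_i=(T_{gh}m)\sum_ix_iu_hy_i=u_gT_{gh}m,\qquad T_g(u_hm)=u_{gh}T_gm .$$

These are the identities (2), which imply (1). So $[g]\cdot m=T_gm$ makes $M^A$ an $R$-module, naturally in $M$, and (4) holds. Taking $M=\Lambda$, we obtain an algebra map $\rho\colon B\to A$, $b\mapsto b\cdot1$, with $\rho(e_g)=u_g$.

*Lemma 1.* The first paragraph of its proof is unchanged. By the characterization (6), $T_gm=mu_g$ if and only if $mx=xm$ for all $x\in\Lambda_g$.

*Lemma 2.* For $y\in\Lambda_{g^{-1}}$ we have $y=\sum_i(yx_i)y_i$. By the dual basis lemma, $\Lambda$ is a projective left $A$-module, so (a) holds as before.

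In (b) we now have $\Phi(f)([g])=\sum_ix_if(y_i)$. So $\Phi$ is the product over $g$ of the maps

$$\operatorname{Hom}_A(\Lambda_{g^{-1}},M)\to u_gM,\qquad f\mapsto\sum_ix_if(y_i).$$

Each is bijective, with inverse $m\mapsto(y\mapsto ym)$. The rest of the proof is unchanged. ∎
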